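# The trace identity of a model with broken symmetry in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trace identity of the chiral fermion meson model with explicitly broken chiral symmetry is known to all orders in its form, but its coefficients are infinite series. We show that they all terminate after a finite renormalization which depends analytically on a mass ratio. This gives the local identity in curved space in closed form, with space-time dependent couplings and every curvature term included. For $N$ fermion doublets it is completely explicit, except for one constant when $N=1,3$ or $8$. Away from a single mass relation, the identity at constant couplings can be made one-loop exact. We also prove that, in the basin of a stable ray of a general scalar-fermion model without invariant currents, finitely many loops determine the whole local trace identity.

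## I. Introduction

The trace of the energy-momentum tensor measures the response of a field theory to a local change of scale [1]. Masses contribute to it softly. Renormalization adds hard terms, whose coefficients are the $\beta$-functions and anomalous dimensions of the Callan-Symanzik (CS) equation [2].

When a symmetry is broken, ratios of couplings become ratios of masses, and the CS equation acquires mass $\beta$-functions [3,4]. Franco [5] proved an all-order trace identity in this situation, for the chiral fermion meson model coupled to an external vierbein. His identity is integrated over space-time. Its coefficients are undetermined series, and it holds up to unspecified terms which vanish in flat space.

The general local form of such identities is due to Jack and Osborn [6], who let the couplings depend on position. Baume et al. [7] solved most of the consistency conditions and removed some coefficients by a choice of scheme. A locally covariant treatment of the scalar theory is given in [8]. Recently one more coefficient has been removed, which proves that the flow is a gradient [9]. In all these works the remaining coefficients receive new contributions at every order.

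With one coupling, 't Hooft's scheme makes the $\beta$-function terminate [10]. With several couplings, power series redefinitions cannot do this in general [11], although one of the $\beta$-functions can be simplified [12]. The improvement of the energy-momentum tensor shows a similar contrast between one coupling [13] and two [14].

Our purpose is to determine the complete trace identity to all orders. We allow finite counterterms to depend analytically on the ratio of the two couplings. In a broken model this is a mass ratio, on which on-shell counterterms also depend non-polynomially. Our redefinitions are regular in the whole physical region. For the couplings and fields they exceed polynomial size only by logarithms of this ratio.

The method has two known ingredients. Fixed rays and their resonances are familiar from the reduction of couplings [15]. Poincaré-Dulac normal forms have been applied to fixed points, to local couplings and to operator mixing [16]. The new results are the global normal form of the entire local identity, its explicit coefficients, and its determination by finitely many loops.

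The model is described in Section II and its classical trace identity in Section III. The quantum results are given in Section IV and summarized in Section V. Appendix A contains the proofs, and Appendix B the CS equation.

## II. Generalities of the model

We use Euclidean signature, with $R>0$ on spheres. The fields are $N$ fermion isodoublets $\psi$ and the mesons $\Phi=(\sigma+v,\pi^a)$. The model of [5] has $N=1$. With $e=\det e^m_\mu$, the action is

$$
\begin{aligned}
\Sigma=\int d^4x\,e\,\Big\{&\tfrac12\bar\psi\gamma^\mu\overleftrightarrow{\mathcal D}_\mu\psi+\tfrac12(\nabla\Phi)^2+\tfrac12\big(\mu^2+\tfrac16R\big)\Phi^2+\tfrac14\lambda(\Phi^2)^2\\
&+g\,\bar\psi(\sigma+v+i\gamma^5\tau^a\pi^a)\psi-c\,(\sigma+v)\Big\}.
\end{aligned}\tag{1}
$$

In flat space the tree-level parameters obey

$$
m_\psi=gv,\qquad m_\pi^2=\mu^2+\lambda v^2,\qquad m_\sigma^2=\mu^2+3\lambda v^2,\qquad c=vm_\pi^2 .\tag{2}
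$$

The symmetries are:

*i)* $SU(2)\times SU(2)$, broken to isospin by the last term of (1). This term is linear and is not renormalized [17].

*ii)* $U(N)$, parity and charge conjugation.

*iii)* Diffeomorphisms and local Lorentz transformations.

As hard couplings we take $z^I=(\ell,r)$, where

$$
u=\exp\ell=\frac{g^2}{16\pi^2},\qquad r=\frac{\lambda}{g^2}=\frac{m_\sigma^2-m_\pi^2}{2m_\psi^2}.\tag{3}
$$

The physical region is $r>0$. The loop expansion is the expansion in $u$ at fixed $r$. We promote $\ell,r,\mu^2,c$ to external fields.

Fix an open interval $\Omega$. A *series* will mean a formal power series in $u$ whose coefficients are real-analytic functions of $r\in\Omega$. A finite renormalization of the vertex functional $\Gamma$ is *admissible on* $\Omega$ if it has the form

$$
\begin{gathered}
z^I\to z^I+O(u),\qquad \Phi\to Z_\Phi\Phi,\qquad \psi\to Z_\psi\psi,\qquad c\to c/Z_\Phi,\\
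\mu^2\to Z_\mu\mu^2+Y,\qquad \Gamma\to\Gamma+\int d^4x\,e\,K .
\end{gathered}\tag{4}
$$

The shifts of $z^I$ and the factors $Z=1+O(u)$ are series. The term $Y=O(u)$ is a combination of $R$, $\Box z^I$ and $\nabla z^I\cdot\nabla z^J$. The term $K$ is a parity-even local scalar of dimension four in the external fields. Both have series as coefficients. These transformations preserve the classical action, the broken chiral Ward identity and the conservation of the energy-momentum tensor.

## III. Trace identity for the classical theory

Let functional derivatives include a factor $e^{-1}$. We define the trace insertion and the local counting operators by

$$
\Theta\cdot\Gamma=e^m_\mu\frac{\delta\Gamma}{\delta e^m_\mu},\qquad
n_\Phi=(\sigma+v)\frac{\delta}{\delta\sigma}+\pi^a\frac{\delta}{\delta\pi^a},\qquad
n_\psi=\psi\frac{\delta}{\delta\psi}+\bar\psi\frac{\delta}{\delta\bar\psi}.\tag{5}
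$$

The action is invariant under $\delta e^m_\mu=\omega(x)e^m_\mu$ when every field, quantum or external, is rescaled according to its dimension. Hence

$$
\Theta\cdot\Sigma=\Big(n_\Phi+\tfrac32n_\psi+2\mu^2\frac{\delta}{\delta\mu^2}+3c\frac{\delta}{\delta c}\Big)\Sigma .\tag{6}
$$

Since $n_\Phi$ contains the shift $v$, this operator commutes with the chiral Ward operator. The shift and the last two terms make up the soft breaking. We shall also need the classical variations

$$
\delta R=-2\omega R-6\Box\omega,\qquad \delta\,\Box z^I=-2\omega\Box z^I+2\nabla\omega\cdot\nabla z^I .\tag{7}
$$

## IV. Trace identity for the quantum theory

We start from the following result of [6,7]. In a mass-independent scheme which respects the symmetries of Section II,

$$
\delta_\omega\Gamma=\mathcal A_\omega .\tag{8}
$$

Here $\mathcal A_\omega$ is a local functional of dimension four in the external fields, linear in $\omega$, and

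$$
\begin{gathered}
\delta_\omega e^m_\mu=\omega e^m_\mu,\qquad
\delta_\omega\Phi=-\omega(1+\gamma_\Phi)\Phi,\qquad
\delta_\omega\psi=-\omega(\tfrac32+\gamma_\psi)\psi,\\
\delta_\omega z^I=\omega\beta^I,\qquad
\delta_\omega c=-\omega(3-\gamma_\Phi)c,\qquad
\delta_\omega\mu^2=-\omega(2-\gamma_\mu)\mu^2+X_\omega,\\
X_\omega=\omega\big(\eta R+d_I\Box z^I+\epsilon_{IJ}\nabla z^I\!\cdot\!\nabla z^J\big)+\theta_I\nabla\omega\cdot\nabla z^I+\tau\,\Box\omega .
\end{gathered}\tag{9}
$$

The $n$-loop coefficients are polynomials in $r$, multiplied by $u^n$ in (9) and by $u^{n-1}$ in $\mathcal A_\omega$. They obey the consistency conditions

$$
[\delta_\omega,\delta_{\omega'}]=0,\qquad \delta_\omega\mathcal A_{\omega'}=\delta_{\omega'}\mathcal A_\omega .\tag{10}
$$

On the asymptotically flat backgrounds of [5], Eq. (8) is the quantum action principle [17], expanded in a basis of invariant insertions. No current appears, because none is invariant under *i)* and *ii)*. Everything below is local, and holds on any background on which (8) holds.

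The low-order data follow from [18], on switching off the gauge couplings and taking $N$ colours with $y_t=y_b=\sqrt2\,g$:

$$
\begin{gathered}
\beta^\ell=8Nu+12(r^2-4r+2-4N)u^2+O(u^3),\\
\beta^r=uP(r)+O(u^2),\qquad P(r)=24r^2+8Nr-16N .
\end{gathered}\tag{11}
$$

The one-loop anomalous dimensions are

$$
\gamma_\Phi=4Nu,\qquad\gamma_\psi=2u,\qquad\gamma_\mu=(12r+8N)u .\tag{12}
$$

Let $C^2$ be the squared Weyl tensor and $E$ the Euler density, and put

$$
a_C=\frac{1+3N}{30}-\frac N3u,\qquad a_E=\frac{2+11N}{180}.\tag{13}
$$

The constants are the anomaly coefficients of four free scalars and $2N$ free Dirac fields. The two-loop term of $a_C$ consists of $-u/24$ for each of the $8N$ pairs of a real meson and a Dirac field [6,19].

The zeros of $P$ are

$$
r_*=\frac N6(\nu-1),\qquad r_-=-\frac N6(\nu+1),\qquad \nu=\sqrt{1+\frac{24}N}\in(1,5].\tag{14}
$$

Note that

$$
P'(r_*)=8N\nu,\qquad 12r_*+8N=2N(\nu+3).\tag{15}
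$$

The number $\nu$ is an integer only for $N=1,3,8$, where it equals $5,3,2$.

The following five statements hold to all orders. They are proved in Appendix A.

***i) Closed form.*** *There is a renormalization, admissible on $(r_-,\infty)$ and hence on the whole physical region, after which*

$$
\boxed{
\begin{aligned}
\Theta\cdot\Gamma=\Big[&(1+\gamma_\Phi)n_\Phi+(\tfrac32+\gamma_\psi)n_\psi-\beta^\ell\frac{\delta}{\delta\ell}-\beta^r\frac{\delta}{\delta r}\\
&+\big((2-\gamma_\mu)\mu^2-\bar X\big)\frac{\delta}{\delta\mu^2}+(3-\gamma_\Phi)\,c\frac{\delta}{\delta c}\Big]\Gamma\\
&-\frac1{16\pi^2}\big(a_C\,C^2-a_E\,E+2\mu^4\big)
\end{aligned}}\tag{16}
$$

*for arbitrary external fields, with no remainder. The values (12) and (13) are exact, and*

$$
\begin{gathered}
\beta^\ell=B(u)\equiv8Nu+bu^2,\qquad b=12(r_*^2-4r_*+2-4N),\\
\beta^r=uP(r)+k\,u^{\nu+1},\\
\bar X=2Nu\Big[\tfrac16B^2R+B\,\Box\ell-\big(1+uB'(u)\big)(\nabla\ell)^2\Big].
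\end{gathered}\tag{17}
$$

*The term with the constant $k$ is absent unless $N=1,3,8$. The numbers $b$, $k$ and the two-loop coefficient of $a_C$ are the same for all admissible renormalizations which lead to an identity of this form.*

For the model of [5], $r_*=2/3$, $b=-152/3$, and $k$ is a six-loop number. Since (16) is an identity in the external fields, it also gives all contact terms for multiple insertions of the trace.

***ii) Size of the redefinitions.*** *The $n$-loop terms of the factors $Z$ and of the relative change of $g^2$ are bounded by a constant times*

$$
(\lambda+g^2)^n\,\ln^{p_n}(2+\lambda/g^2),\tag{18}
$$

*for some $p_n$, uniformly for $\lambda\ge0$, $g\neq0$. The change of $\lambda$ obeys the same bound with one more power of $\lambda+g^2$.*

***iii) Improvement.*** *Set $\ell$ and $r$ constant after differentiation. For $N\ge2$, a further renormalization admissible on $(r_-,\infty)$ removes $\bar X$ from (16) and leaves the rest of its form unchanged. For $N=1$, no renormalization admissible near $r=2/3$ makes the coefficient $\eta$ in (9) vanish. The obstruction is the three-loop term $\frac{64}3u^3$.*

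For $N\geq2$ the identity thus has no separate $R\Phi^2$ or $\Box\Phi^2$ term, and the conformal coupling in (1) is preserved by the flow.

***iv) One-loop exactness.*** *On each of the intervals $(r_-,r_*)$ and $(r_*,\infty)$ there is an admissible renormalization for which the identity at constant couplings is (16) with $b=k=0$, $\bar X=0$ and $a_C=(1+3N)/30$.*

For $N=1$ this covers all masses with $m_\sigma^2-m_\pi^2\ne\frac43m_\psi^2$.

Finally, consider any renormalizable scalar-fermion model with arbitrary soft terms. Assume that the symmetries of its hard terms leave no current invariant. Its local identity is again of the form (8), (10), with the soft parameters varying by all local terms that power counting allows [6]. Let $u=\exp\ell$ be one quartic or squared Yukawa coupling, and let $r$ denote the ratios $\lambda_i/u$ and $y_i/\sqrt u$ for the others. At one loop $\beta^\ell=u\beta_0(r)$ and $\beta^r=uP(r)$.

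We call a zero $r_*$ of $P$ a *stable ray* if $\beta_0(r_*)>0$ and all eigenvalues of $\partial P(r_*)$ have positive real part. Its basin is the set of ratios which flow to $r_*$ in the infrared.

***v) Finite determinacy.*** *For each stable ray there is an integer $L$, fixed by one-loop data, with two properties. First, a renormalization admissible on the basin removes all terms beyond $L$ loops from the identity with constant $\omega$, including the soft and vacuum terms. Second, any two consistent local identities which agree through $L$ loops are related by a renormalization admissible on the basin.*

## V. Summary

The undetermined series and the curvature remainder of [5] have been replaced by the explicit local formula (16). The coefficient functions of [6,7] reduce, in this model, to one-loop data, two known two-loop numbers and at most one further constant. Statement *v)* shows that such a reduction is a general property of stable rays.

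We have not computed $k$, and it may vanish. All statements concern formal perturbation series and take the local equation (8) from the literature. As in 't Hooft's scheme, the vertex functions still receive corrections at every order. What is known in closed form is their response to local scale transformations.

## Appendix A: Algebraic proof of the closed form

Every step below changes only its own and higher orders in $u$. The infinite compositions are therefore well defined as series.

### 1. A linear equation

Let $P$ be an analytic vector field with a zero $r_*$, at which all eigenvalues of $\partial P$ have positive real part. Let $\varphi_t$ be its flow. Let $\Omega\ni r_*$ be open and invariant for $t\le0$, with $\varphi_tr\to r_*$ as $t\to-\infty$. Consider

$$
\mathcal L f\equiv P\cdot\partial f+M(r)f=h\tag{A1}
$$

for analytic vector-valued functions on $\Omega$, where $M$ is an analytic matrix.

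*(a)* If all eigenvalues of $M(r_*)$ have positive real part, $\mathcal L$ is bijective.

*(b)* In one variable, suppose that $M(r_*)+jP'(r_*)$ is invertible for all integers $j\ge1$. Then (A1) has exactly one solution for each value $f(r_*)$ satisfying $M(r_*)f(r_*)=h(r_*)$.

To prove this, define $U$ by $\partial_tU=UM(\varphi_tr)$ and $U(0,r)=1$. Then (A1) is equivalent to

$$
f(r)=U(-T,r)f(\varphi_{-T}r)+\int_{-T}^0U(t,r)\,h(\varphi_tr)\,dt\qquad(T\geq0).\tag{A2}
$$

In a suitable norm, a small complex ball about $r_*$ is invariant for $t\le0$. On it $|\varphi_tr-r_*|\le e^{-\varepsilon|t|}|r-r_*|$ for some $\varepsilon>0$.

In case *(a)*, $U$ decays exponentially as $t\to-\infty$, uniformly on such a ball. The limit $T\to\infty$ of (A2) then gives the unique holomorphic solution there.

In case *(b)*, Eq. (A1) fixes the Taylor coefficients of $f$ recursively. After subtracting a polynomial, we may assume that $f$ and $h$ vanish to an arbitrarily high order $J$. Since $\|U\|\le e^{\alpha|t|}$ for some $\alpha$, the same limit exists once $J\varepsilon>\alpha$.

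In both cases (A2) with finite $T$ extends the solution analytically and uniquely to $\Omega$.

On an interval where $P$ has no zero, (A1) is a regular linear differential equation and is always solvable.

### 2. Couplings and anomalous dimensions

Put $V=\beta^I\partial_I$, with leading term $V_1=u(8N\partial_\ell+P\partial_r)$. The redefinition $\ell\to\ell+u^nf(r)$, $r\to r+u^nh(r)$, with $n\geq1$, changes $V$ at leading order by

$$
\begin{aligned}
[V_1,u^n(f\partial_\ell+h\partial_r)]=u^{n+1}\Big\{&\big[Pf'+8N(n-1)f\big]\partial_\ell\\
&+\big[Ph'+(8Nn-P')h-Pf\big]\partial_r\Big\}.
\end{aligned}\tag{A3}
$$

We apply *(b)*, first to $f$ and then to $h$. The numbers $M(r_*)+jP'(r_*)$ are

$$
8N(n-1+j\nu)\qquad\text{and}\qquad 8N\big(n+(j-1)\nu\big).
$$

The first vanishes only for $n=1$, $j=0$, and the second only for $n=\nu$, $j=0$. Every term beyond one loop can therefore be removed, except for the values at $r_*$ of the $u^2$ term of $\beta^\ell$ and of the $u^{\nu+1}$ term of $\beta^r$. This gives the $\beta$-functions (17). It also shows that $b$ is invariant and can be read off from (11).

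To see that $k$ is invariant, consider a redefinition relating two such normal forms, and let $n$ be its lowest order. If $n<\nu$, then (A3) must vanish. For $1<n<\nu$ this forces $f=h=0$. For $n=1$ it forces $u(f\partial_\ell+h\partial_r)$ to be a constant multiple of $V_1$. Such a term is removed by composing with the flow of $V$, which preserves $V$. We may thus assume $n\ge\nu$. At $n=\nu$ the second bracket of (A3) vanishes at $r_*$, so $k$ does not change.

A factor $Z=1+u^n\zeta(r)$ changes the corresponding anomalous dimension by $\pm u^{n+1}(P\zeta'+8Nn\zeta)$ at leading order. By *(a)* this operator is bijective for $n\ge1$. Hence (12) can be made exact.

### 3. The rigid operator on local polynomials

Let $D=\delta_{\omega=1}$. We first need the one-loop value of $X_1$. The scalar tadpole contains no derivatives and, at conformal coupling, no $R$. The logarithmic divergence of the fermion loop with two meson legs is proportional to

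$$
\int e\,\big[(\nabla(g\Phi))^2+\tfrac16Rg^2\Phi^2\big].
$$

On the other hand, the variation $\delta\Phi=-\gamma_\Phi\Phi$ changes the kinetic and curvature terms of (1) by

$$
-\frac{\gamma_\Phi}{g^2}\int e\,\big[(\nabla(g\Phi))^2+\tfrac16Rg^2\Phi^2\big]+\frac14\int e\,\gamma_\Phi(\nabla\ell)^2\Phi^2 ,
$$

where $\gamma_\Phi/g^2$ is constant. The last term must be cancelled by $\frac12\int e\,X_1\Phi^2$. Thus

$$
X_1=-2Nu(\nabla\ell)^2+O(u^2).\tag{A4}
$$

Now consider a local monomial. Apart from curvatures, let it have $p$ factors which are derivatives of $\ell$, $q$ factors which are derivatives of $r$, and $s$ factors $\mu^2$, differentiated or not. We use symmetrized covariant derivatives as independent variables. Omitting classical weights, at leading order

$$
\begin{aligned}
D\nabla^j\ell&=u\,(8N\nabla^j\ell+\dots),\\
D\nabla^jr&=u\,(P'\nabla^jr+P\nabla^j\ell+\dots),\\
D\nabla^j\mu^2&=u\,\big((12r+8N)\nabla^j\mu^2+\dots\big).
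\end{aligned}
$$

The dots have at least two factors; in the last line this uses (A4). For a local scalar $F$ of fixed dimension with coefficients depending on $r$, and again omitting its classical weight, we get

$$
D(u^nF)=u^{n+1}\big(P\partial_r+8Nn+M_0(r)\big)F+O(u^{n+2}).\tag{A5}
$$

The off-diagonal part of the finite matrix $M_0$ either increases $p+q+s$, or keeps it fixed and lowers $q$. So $M_0$ is triangular. By (15), its eigenvalues at $r_*$ are

$$
8N\Big(p+\nu q+\frac{\nu+3}4\,s\Big).\tag{A6}
$$

### 4. The mass term

Put $S_\omega=\delta_\omega+\omega(2-\gamma_\mu)$. The first condition (10), applied to $\mu^2$, reads

$$
S_\omega X_{\omega'}=S_{\omega'}X_\omega .\tag{A7}
$$

The shift $\mu^2\to\mu^2+Y$ adds $S_\omega Y$ to $X_\omega$.

By (7) and $\delta_\omega\ell=\omega B$, the terms of $\delta_\omega(\eta R+d\,\Box\ell+\epsilon(\nabla\ell)^2)$ which contain derivatives of $\omega$ are

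$$
(Bd-6\eta)\,\Box\omega+2\big[(1+uB')d+B\epsilon\big]\nabla\omega\cdot\nabla\ell .
$$

Both vanish for the coefficients of $\bar X$ in (17). Hence $\omega\bar X$ solves the linear equation (A7), and so does $\tilde X_\omega=X_\omega-\omega\bar X$.

Suppose that $\tilde X_\omega=O(u^n)$, and name its coefficients of order $u^n$ as in (9). We remove them in three steps. The last two use the scheme freedom and the consistency conditions found in [6,7].

First we remove $\epsilon_{IJ}$. For $n=1$ it vanishes by (A4). For $n\ge2$ take $Y=u^{n-1}f_{IJ}(r)\nabla z^I\cdot\nabla z^J$. This is classically Weyl covariant, so $S_\omega Y=O(u^n)$. By (A5) and (A6), the change of $\epsilon_{IJ}$ is given by an operator (A1) whose eigenvalues at $r_*$ are

$$
8N\Big(n-1+p+\nu q-\frac{\nu+3}4\Big),\qquad p+q=2 .
$$

They are positive, since $1<\nu\le5$. By *(a)* we can arrange $\epsilon_{IJ}=0$.

Next take $Y=u^n(\frac16\tau R-\frac12\theta_I\Box z^I)$. By (7) this removes $\tau$ and $\theta_I$, and changes nothing else at order $u^n$.

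Finally, (A7) at order $u^n$ has become

$$
-6\eta\,(\omega'\Box\omega-\omega\Box\omega')+2d_I(\omega'\nabla\omega-\omega\nabla\omega')\cdot\nabla z^I=0 .
$$

Therefore $\eta=d_I=0$, and $\tilde X_\omega=O(u^{n+1})$. By induction $X_\omega=\omega\bar X$.

### 5. The vacuum terms

Local densities under an integral are understood modulo covariant divergences. Define

$$
\bar{\mathcal A}_\omega=-\frac1{16\pi^2}\int e\,\omega\,(a_CC^2-a_EE+2\mu^4).
$$

This functional satisfies (10). Indeed, the variations of $e\,a_CC^2$ and $e\mu^4$ now contain no derivative of $\omega$. The variation of $eE$ is proportional to $e\,G^{\mu\nu}\nabla_\mu\nabla_\nu\omega$, which is a symmetric operator acting on $\omega$.

At one loop, $\mathcal A_\omega$ is the free-field anomaly. It differs from the one-loop part of $\bar{\mathcal A}_\omega$ by constant multiples of $\omega\Box R$ and $\omega\Box\mu^2$. The counterterms $R^2$ and $\mu^2R$ remove these. Then $\tilde{\mathcal A}=\mathcal A-\bar{\mathcal A}$ is $O(u)$, and (10) with $\omega'=1$ on the support of $\omega$ gives

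$$
D\tilde{\mathcal A}_\omega=\delta_\omega\tilde{\mathcal A}_1 .\tag{A8}
$$

The left side is $O(u^2)$. So the term of order $u$ in $\tilde{\mathcal A}_1$ is classically Weyl invariant. After integration by parts, its monomials with $p=q=s=0$ are $u(F_1C^2+F_2E+F_3R^2)$.

Take $\mu^2=0$, $r$ constant and $\ell=\ell_0+\chi(x)$. The part linear in $\chi$ is proportional to

$$
\int e\,\chi\,(F_1C^2+F_2E+F_3R^2+F_4\Box R),
$$

where $F_4$ collects the terms with derivatives of $\chi$. Since $\chi$ is arbitrary, $e$ times the bracket is Weyl invariant at each point. Only the variation of $\Box R$ contains $\Box^2\omega$, so $F_4=0$. Only that of $E$ contains the traceless Ricci tensor, so $F_2=0$. Then $F_3=0$ as well.

An admissible renormalization changes the two-loop coefficient of $C^2$ only through a counterterm $f(r)C^2$. The change is $uPf'$, which vanishes at $r_*$. The value at $r_*$ is therefore invariant, and $F_1(r_*)=0$ by (13).

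We now apply (A5) to densities of dimension four. For $n\ge1$ the operator is bijective by *(a)*. For $n=0$ it splits into two blocks. It is bijective on monomials with $p+q+s>0$. On purely metric monomials it equals $P\partial_r$, whose range consists of the functions vanishing at $r_*$ and whose kernel consists of the constants.

We have just shown that the lowest term of $\tilde{\mathcal A}_1$ lies in this range. Hence a counterterm $K$ removes $\tilde{\mathcal A}_1$ to all orders.

Equation (A8) now gives $D\tilde{\mathcal A}_\omega=0$ for every $\omega$. By the description of the kernel, the density multiplying $\omega$ is a constant combination of $C^2$, $E$, $R^2$ and $\Box R$. It is also a covariant divergence, because $\tilde{\mathcal A}_1=0$. So it is a multiple of $\Box R$, which a constant $R^2$ counterterm removes. This proves *i)*.

### 6. Behaviour at large mass ratio

Let $\mathcal G_m$ be the space of analytic $f$ such that each $(r\partial_r)^jf$ is $O(r^m\ln^pr)$ as $r\to\infty$, for some $p$. The equations of Subsection 2 have the form

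$$
Pf'+(\alpha_0+\alpha_1r)f=h,\qquad h\in\mathcal G_{m+1}.
$$

The homogeneous solution $f_0$ behaves as $r^{-\alpha_1/24}$ at infinity, and

$$
f=f_0\Big(\text{const}+\int^r\frac{h}{Pf_0}\Big).
$$

If $m\ge-\alpha_1/24$, this is $O(r^m)$ times a power of $\ln r$. The equation itself then bounds the derivatives, so $f\in\mathcal G_m$.

The vector fields $u^n(f\partial_\ell+h\partial_r)$ with $f\in\mathcal G_n$ and $h\in\mathcal G_{n+1}$ form a graded Lie algebra. It acts on the graded algebra of functions $u^n\mathcal G_n$. The original polynomial $\beta$-functions and anomalous dimensions belong to these spaces.

At order $n$ we need $(\alpha_1,m)=(0,n)$ for $f$ and $\zeta$, and $(\alpha_1,m)=(-48,n+1)$ for $h$. The inequality holds in both cases for $n\ge1$. By induction all the redefinitions stay in these spaces. Since $16\pi^2u(1+r)=\lambda+g^2$, this proves *ii)*.

### 7. Constant couplings

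For constant $\ell$ and $r$ we have $\bar X=\eta R$, with

$$
\eta=\tfrac13NuB^2=\tfrac{64}3N^3u^3+O(u^4).
$$

The shift $Y=\xi R+y\,\Box\ell$ turns $X_\omega$ into

$$
\omega\big[\eta+(V-\gamma_\mu)\xi\big]R+(By-6\xi)\Box\omega .\tag{A9}
$$

Write $\xi=\sum u^n\xi_n$. The leading operator on $\xi_n$ is $P\partial_r+8Nn-12r-8N$. For it,

$$
M(r_*)+jP'(r_*)=8N\Big(n+j\nu-\frac{\nu+3}4\Big).\tag{A10}
$$

For $N\ge2$ we have $1<(\nu+3)/4<\min(2,\nu)$, so (A10) never vanishes. By *(b)* a unique series $\xi=O(u^2)$ cancels the first bracket of (A9). The choice $y=6\xi/B=O(u)$ is admissible and cancels the second.

The shift adds $-4\xi\mu^2R+2\xi^2R^2$ to the vacuum bracket of (16). Consider the counterterm

$$
K=f_1\mu^2R+f_2R^2+B^{-1}(6f_1\mu^2+12f_2R)\,\Box\ell .
$$

At constant couplings the $\Box\omega$ terms of its variation cancel, which leaves

$$
\omega\big[\mu^2R\,(V+\gamma_\mu)f_1+R^2\,Vf_2\big].
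$$

By *(a)* the added terms are cancelled with $f_1=O(u)$ and $f_2=O(u^3)$, so $K$ is admissible.

Now let $N=1$. Under a general transformation (4), the new $\eta$ is the first bracket of (A9), for some $\xi=O(u)$, multiplied by $Z_\mu$ and written in the new couplings. Its vanishing at order $u^2$ forces $\xi_1=0$, by (A10). At order $u^3$ it requires

$$
P\xi_2'+(8-12r)\,\xi_2=-\tfrac{64}3 .
$$

The left side vanishes at $r=2/3$, so there is no analytic solution. This proves *iii)*.

On an interval without zeros of $P$ all these equations are solvable. Starting from (16), repeat Subsection 2 so as to remove $b$ and $k$ as well. This creates no $\Box\omega$ term and keeps $\eta=O(u^3)$. Then remove $\eta$ and the induced vacuum terms as above. The terms of order $u$ and higher in the coefficients of $C^2$ and $\mu^4$ are removed by counterterms proportional to $C^2$ and $\mu^4$. This proves *iv)*.

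### 8. Other models

Admissible redefinitions are defined as in (4). They are local, preserve dimensions and symmetries, act linearly on the quantum fields, and differ from the identity by $O(u)$.

Arrange the variables in blocks: first the hard couplings, then the soft parameters by increasing dimension, then the quantum fields. By power counting, the variation of a soft parameter or a field is linear and free of derivatives in the variables of its own block. Otherwise it involves only earlier blocks.

It follows that the map $Y\mapsto[D,Y]$ on infinitesimal redefinitions is block triangular. As in (A3) and (A5), its leading diagonal blocks on terms of order $u^n$ have the form

$$
P\cdot\partial_r+n\beta_0(r)+M_0(r),\tag{A11}
$$

with finite matrices $M_0$ independent of $n$. The same holds for redefinitions linear in a spectator field $\omega$ and its derivatives, and for the action of $D$ on vacuum densities.

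Only finitely many matrices occur, and all are given by one-loop data. Choose $L\ge2$ so that the eigenvalues of every matrix $n\beta_0(r_*)+M_0(r_*)$ have positive real part for $n\ge L-1$. By *(a)* and triangularity, all the leading operators are then bijective.

We can therefore change $D$ arbitrarily beyond $L$ loops by a redefinition of order $u^L$. We can then change $\mathcal A_1$ arbitrarily beyond $L$ loops by a counterterm of order $u^{L-1}$. This is the first assertion of *v)*.

Let $(\delta',\mathcal A')$ be a second consistent identity which agrees with $(\delta,\mathcal A)$ through $L$ loops. Use this freedom to arrange $D'=D$ and $\mathcal A'_1=\mathcal A_1$. By (10), the difference $\delta'_\omega-\delta_\omega$ commutes with $D$. It is $O(u^L)$, so it vanishes by injectivity. Next, (10) shows that $D$ annihilates $\mathcal A'_\omega-\mathcal A_\omega$. This difference is $O(u^{L-1})$ and vanishes for the same reason. This proves *v)*.

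## Appendix B: Callan-Symanzik equation

Take flat space and constant parameters, and drop field-independent terms. The functional $\hat\Gamma=\Gamma+\int c\,(\sigma+v)$ does not depend on $c$. At fixed $\ell,r,\mu^2$ it depends on $v$ only through $\sigma+v$. Let $\kappa$ be the normalization scale. Integrating (16) and using dimensional analysis, we get

$$
\Big(\kappa\partial_\kappa+V+\gamma_\mu\mu^2\partial_{\mu^2}-\gamma_\Phi\!\int n_\Phi-\gamma_\psi\!\int n_\psi\Big)\hat\Gamma=0 .\tag{B1}
$$

Pass to the variables $(m_\pi,m_\sigma,m_\psi,v)$ by means of (2). Then $\mu^2=(3m_\pi^2-m_\sigma^2)/2$, and on $\hat\Gamma$

$$
m_\psi\partial_{m_\psi}=2\partial_\ell-2r\partial_r,\qquad v\partial_v=-2\partial_\ell+v\!\int\!\frac{\delta}{\delta\sigma}.
$$

Let $\mathcal D$ be the sum of $m\partial_m$ over $m=\kappa,v,m_\pi,m_\sigma,m_\psi$. Let $\mathcal N_\Phi$ and $\mathcal N_\psi$ be the unshifted leg counting operators. Equation (B1) becomes

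$$
\begin{aligned}
\big(\mathcal D&+\beta_{m_\psi}m_\psi\partial_{m_\psi}+\beta_v\,v\partial_v-\gamma_\Phi\mathcal N_\Phi-\gamma_\psi\mathcal N_\psi\big)\hat\Gamma\\
&=\int d^4x\Big[(1+\gamma_\Phi+\beta_v)\,v\frac{\delta}{\delta\sigma}+(2-\gamma_\mu)\mu^2\frac{\delta}{\delta\mu^2}\Big]\hat\Gamma ,
\end{aligned}\tag{B2}
$$

with $\beta_{m_\psi}=-\beta^r/(2r)$ and $\beta_v=\beta_{m_\psi}-B/2$.

This has the structure of the CS equation of [5]. For $N=1$, put $\Delta=m_\sigma^2-m_\pi^2$ and $u=m_\psi^2/(16\pi^2v^2)$. To all orders,

$$
\begin{aligned}
\beta_{m_\psi}&=-\frac{(3\Delta-4m_\psi^2)(\Delta+2m_\psi^2)}{8\pi^2v^2\Delta}-k\,\frac{m_\psi^2}{\Delta}\,u^6,\\
\beta_v&=\beta_{m_\psi}-4u+\frac{76}3u^2 .
\end{aligned}\tag{B3}
$$

These coefficients are independent of $\kappa$, unlike those of the fully on-shell scheme [4,5].

The masses in (B3) are defined by (2). If the pion and the fermion are stable, $m_\pi$ and $m_\psi$ can be made their pole masses by correcting $\mu^2$ and the shift of $\sigma$ order by order. This is possible because the tree-level Jacobian $\partial(m_\pi^2,m_\psi)/\partial(\mu^2,v)=g$ does not vanish. Derivatives acting through these corrections produce only the two soft insertions of (B2). Hence (B3) and the anomalous dimensions are unchanged.
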